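\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\title{Optimal Bernstein-type Inequalities for $\C$-Mixing Processes\\ and Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bernstein-type inequality for geometrically $\C$-mixing processes that contains no factor $\log n$. It holds for all sample sizes under the hypotheses of Hang and Steinwart. The variance is multiplied by a factor that depends only on the observable and the mixing rate. This factor cannot be dropped, and we identify it including its leading constant. We further determine, up to constants, the worst-case exponent of the tail probability for every geometric rate. For the usual semi-norms we also treat arbitrary mixing rates and Hilbert-valued observables. The resulting bound has an optimal variance term for every rate, and both of its terms are optimal for all polynomial rates. An oracle inequality for empirical risk minimization illustrates the results.
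\end{abstract}

\section{Introduction}

Bernstein's inequality says that, with probability at least $1-e^{-\tau}$, the mean of $n$ independent centered variables with variance $\sigma^2$ and bound $B$ is at most of order $\sqrt{\sigma^2\tau/n}+B\tau/n$. Fast rates in statistical learning rest on the presence of the variance in the first term. Much work has therefore gone into extensions to dependent data, for instance to $\phi$-mixing \cite{Sa} and $\alpha$-mixing \cite{MPR} processes.

Many dynamical systems have neither property, but are $\C$-mixing in the sense of Maume-Deschamps \cite{Ma}. For $\C$-mixing processes with rate $c\exp(-bk^\gamma)$, Hang and Steinwart \cite[Theorem 3.1]{HS} obtained Bernstein's inequality with $n$ replaced by a multiple of $n/(\log n)^{2/\gamma}$. Blanchard and Zadorozhnyi \cite{BZ} and Yuan and Dette \cite{YD} improved this to $n/(\log n)^{1/\gamma}$. They also considered polynomial rates, for which their bounds lose a power of $n$. Under a stronger dependence condition, Wintenberger \cite{Wi} proved an inequality whose linear term deteriorates as the variance tends to zero.

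In this work we show that, for geometric rates and an observable with $\C$-norm at most $A$, the deviation is at most of order
\[
\sqrt{\frac{\sigma^2\log^{1/\gamma}(eA/\sigma)\,\tau}{n}}+\frac{B\log^{1/\gamma}(eA/B)\,\tau}{n}.
\]
Thus no logarithm of $n$ is needed, and the linear term does not depend on the variance. The remaining logarithm in the first term is necessary, already for the doubling map. A Bennett-type refinement and matching constructions then give the exact order of the worst-case exponent for all $\gamma>0$. Finally, we prove an inequality for arbitrary rates and show that it is optimal for all polynomial ones.

Our upper bounds use few long blocks, namely about $\tau$ of them, without gaps. On each block, exponential integrability follows from a bound on conditional second moments by the classical John--Nirenberg argument, see \cite{Ga,Le}. The main task is to obtain this bound, with the correct dependence on $\sigma$, from a mixing condition that involves only one future time. For this we combine projective decompositions in the style of McLeish \cite{Mc} with a covariance estimate based on Huber's function.

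Section~\ref{sec:mix} fixes the setting. Section~\ref{sec:main} contains the inequalities, the lower bounds, and a comparison with earlier results. Section~\ref{sec:learn} gives the application, and Section~\ref{sec:proofs} the proofs.

\section{$\C$-mixing processes}\label{sec:mix}

Let $\|\cdot\|$ be a semi-norm on a vector space $\C(Z)$ of bounded measurable functions $f:Z\to\R$, and put $\|f\|_\C:=\|f\|_\infty+\|f\|$. Let $\mathcal Z=(Z_i)_{i\ge0}$ be a stationary $Z$-valued process on $(\Omega,\mathcal A,\mu)$ with marginal distribution $P$. A \emph{rate} is a positive non-increasing sequence $(d_k)_{k\ge1}$.

\begin{definition}
The process $\mathcal Z$ is $\C$-mixing with rate $(d_k)$ if, for all $i\ge0$, $k\ge1$ and $f\in\C(Z)$,
\[
\bigl\|\E(f(Z_{i+k})\mid Z_0,\dots,Z_i)-\E_Pf\bigr\|_\infty\le d_k\|f\|_\C .
\]
It is time-reversed $\C$-mixing if the same bound holds for $\E(f(Z_i)\mid Z_{i+k},Z_{i+k+1},\dots)$. The rate is geometric if $d_k=c\exp(-bk^\gamma)$ with $b,c,\gamma>0$.
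\end{definition}

By the duality of $L_1$ and $L_\infty$, this is the definition by correlations used in \cite{HS}. The only assumption on the semi-norm made there is
\begin{equation}\label{exp}
e^f\in\C(Z)\quad\text{and}\quad\|e^f\|\le\|e^f\|_\infty\|f\|,\qquad f\in\C(Z).
\end{equation}
Taking $f=0$ shows that constants have semi-norm zero. We call the semi-norm \emph{contractive} if $\varphi\circ f\in\C(Z)$ and $\|\varphi\circ f\|\le\|f\|$ for all $f\in\C(Z)$ and all $1$-Lipschitz $\varphi\in C^1(\R)$. This implies \eqref{exp}.

\begin{example}
The zero semi-norm, the total variation, the H\"older and Lipschitz semi-norms, and $\sup|f'|$ are contractive. These are the four examples of \cite{HS}. The first one covers $\phi$-mixing processes. The others cover, among other systems, Lasota--Yorke maps and piecewise expanding maps, see \cite{Ma,HS}.
\end{example}

\section{Bernstein-type inequalities}\label{sec:main}

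Throughout, $0<\sigma\le B\le A$, and $S_n:=\sum_{i=1}^nh(Z_i)$. Unless stated otherwise, $h\in\C(Z)$ satisfies
\begin{equation}\label{h}
\E_Ph=0,\qquad\E_Ph^2\le\sigma^2,\qquad\|h\|_\infty\le B,\qquad\|h\|_\C\le A.
\end{equation}
Our $A$ thus corresponds to $A+B$ in \cite{HS}. For $0<u\le A$ we write $\Lambda_u:=\log(eA/u)$.

\begin{theorem}\label{thm:geo}
Let $\mathcal Z$ be geometrically (time-reversed) $\C$-mixing, and assume \eqref{exp} and \eqref{h}. For every $\eta\in(0,1]$ there is a constant $C=C(b,c,\gamma,\eta)$ such that, for all $n\ge1$ and $\tau\ge1$,
\begin{equation}\label{main}
\mu\Bigl(\frac{S_n}n\ge\sqrt{\frac{2v\tau}n}+\frac{CB\Lambda_B^{1/\gamma}\tau}n\Bigr)\le e^{-\tau},
\qquad
v:=\Bigl((1+\eta)\Bigl(\frac1b\log\frac A\sigma\Bigr)^{1/\gamma}+C\Bigr)\sigma^2 .
\end{equation}
If the semi-norm is contractive, then $A$ may be replaced by $\sigma+\|h\|$ in the definition of $v$.
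\end{theorem}

In particular, there is a $C=C(b,c,\gamma)$ such that, for all $n\ge1$ and $\e>0$,
\begin{equation}\label{tail}
\mu(S_n\ge n\e)\le e\cdot\exp\Bigl(-\frac{n\e^2}{C(\sigma^2\Lambda_\sigma^{1/\gamma}+\e B\Lambda_B^{1/\gamma})}\Bigr).
\end{equation}

To discuss optimality, fix $A,B,\sigma$ and a rate. Let $\mathfrak P$ be the class of pairs $(\mathcal Z,h)$ in which $\mathcal Z$ is $[0,1]$-valued and $\C$-mixing with this rate for the Lipschitz semi-norm, and $h$ satisfies \eqref{h}. Put
\[
\Pi_n(\e):=\sup_{(\mathcal Z,h)\in\mathfrak P}\mu(S_n\ge n\e),\qquad \ell_*=\ell_*(\e):=\log(e+\e B/\sigma^2).
\]
All lower bounds below also hold for the corresponding time-reversed class. The first one shows that the leading constant of $v$ is exact as $A/\sigma\to\infty$. It also shows that $v$ cannot be replaced by a multiple of the asymptotic variance.

\begin{proposition}\label{prop:var}
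Let the rate be geometric and $\sigma\le\min\{B/4,cA/2\}$. There is a pair in $\mathfrak P$ with $\lim_n n^{-1}\E S_n^2\le2\sigma^2$ and the following property. If $v,M<\infty$ satisfy $\mu(S_n\ge\sqrt{2vn\tau}+M\tau)\le e^{-\tau}$ for all $n,\tau\ge1$, then
\[
v\ge\Bigl(\frac1b\log\frac{cA}{2\sigma}\Bigr)^{1/\gamma}\sigma^2 .
\]
\end{proposition}

For independent data, Bennett's inequality improves Bernstein's exponent by a factor of order $\ell_*$. The next theorem shows how much of this gain survives. Define
\[
\kappa:=\max_{1\le\ell\le\ell_*}\frac{\ell}{(\Lambda_B+\ell)^{1/\gamma}},\qquad
I(\e):=\min\Bigl\{\frac{\e^2}{\sigma^2\Lambda_\sigma^{1/\gamma}},\ \frac{\kappa\e}B\Bigr\}.
\]

\begin{theorem}\label{thm:rate}
For each geometric rate there is a constant $C=C(b,c,\gamma)$ with the following properties.
\begin{enumerate}
\item[(i)] Under the assumptions of Theorem~\ref{thm:geo}, $\mu(S_n\ge n\e)\le4\exp(-nI(\e)/C)$ for all $n\ge1$ and $0<\e\le B$.
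\item[(ii)] $\Pi_n(\e)\ge\exp(-CnI(\e))$ for all $0<\e\le B/C$ and $n\ge C\ell_*/I(\e)$.
\end{enumerate}
\end{theorem}

For example, if $A/B$ is bounded, then $\kappa$ is of order $1$ for $\gamma\le1$, so that \eqref{tail} is already optimal. For $\gamma>1$ it is of order $\ell_*^{1-1/\gamma}$.

We now turn to arbitrary rates. Put $\theta_0:=B$, $\theta_k:=\min\{B,Ad_k\}$ for $k\ge1$, and
\[
\sigma_k:=\min\{\sigma,\theta_k\},\qquad V_m:=\sum_{k=0}^{m-1}\frac{\sigma_k}{\sqrt{k+1}},\qquad M_m:=\sum_{k=0}^{m-1}\theta_k .
\]

\begin{theorem}\label{thm:gen}
Let $\mathcal Z$ be (time-reversed) $\C$-mixing with any rate, and let $(H,|\cdot|)$ be a separable Hilbert space. Let $h:Z\to H$ be measurable with $\E_Ph=0$, $\E_P|h|^2\le\sigma^2$ and $|h|\le B$. Assume that
\begin{equation}\label{lip}
\|\varphi\circ h\|_\C\le A\quad\text{for all $1$-Lipschitz $\varphi\in C^1(H)$ with $\varphi(0)=0$}.
\end{equation}
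Then, for all $n\ge1$, $\tau\ge1$ and $m:=\lceil n/\tau\rceil$,
\begin{equation}\label{gen}
\mu\Bigl(\frac{|S_n|}n\ge170\,V_m\sqrt{\frac\tau n}+80\,M_m\frac\tau n\Bigr)\le e^{-\tau}.
\end{equation}
\end{theorem}

For real $h$ and a contractive semi-norm, \eqref{lip} follows from \eqref{h}. For Hilbert-valued $h$ and the Lipschitz semi-norm, it holds with $A=B+\mathrm{Lip}(h)$.

\begin{theorem}\label{thm:low}
For every rate and every $m\ge1$ the following statements hold.
\begin{enumerate}
\item[(i)] $\Pi_n\bigl(V_m/(48\sqrt m)\bigr)\ge e^{-7n/m}$ for $n\ge m$.
\item[(ii)] For $\e:=M_m/(32m)$ we have $\Pi_n(\e)\ge e^{-3\ell_*(\e)n/m}$ for $n\ge8m$.
\item[(iii)] If $\theta_k\le c_0\theta_{2k+1}$ for all $k\ge0$, then $\Pi_n\bigl(M_m/(144m)\bigr)\ge(\sigma/B)^2(300c_0)^{-n/m}$ for $n\ge2m$.
\end{enumerate}
Under the assumption of (iii) there is consequently a $C=C(c_0)$ such that
\begin{equation}\label{match}
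\Pi_n\Bigl(\frac1C\Bigl(V_m\sqrt{\frac\tau n}+M_m\frac\tau n\Bigr)\Bigr)\ge e^{-\tau}
\qquad\text{for } C\log\frac{eB}\sigma\le\tau\le n,\quad m=\lceil n/\tau\rceil .
\end{equation}
\end{theorem}

So the first term in \eqref{gen} is optimal for every rate. The second is optimal for rates as in (iii). For the remaining non-geometric rates we determine it only up to Bennett's factor $\ell_*$, which Bernstein's inequality also misses for independent data.

We close this section with two illustrations and a comparison with the literature.

\begin{example}
The doubling map $x\mapsto2x \bmod 1$ with Lebesgue measure is time-reversed $\C$-mixing for the Lipschitz semi-norm, with $d_k=2^{-k}$. For $h(x)=\sum_{j=0}^{N-1}\cos(2\pi2^jx)$ we may take $\sigma^2=N/2$, $B=N$ and $A=N+2\pi2^N$. The sum $S_n$ differs from $N\sum_{i=1}^n\cos(2\pi2^ix)$ by at most $N^2$. By Kac's central limit theorem \cite{Ka}, $S_n/\sqrt n$ is therefore asymptotically normal with variance $N\sigma^2$. Since $N\sim\log_2(A/\sigma)$, this system attains the leading constant in \eqref{main}.
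\end{example}

\begin{example}\label{ex:poly}
Let $d_k=ck^{-\beta}$, $A=B=1$ and $x:=\tau/n\le1$. The deviation in \eqref{gen} has the following order, with constants depending only on $c$ and $\beta$:
\[
\begin{array}{l|l}
\beta>1&\sigma^{1-1/(2\beta)}\sqrt x+x\\
\beta=1&\sqrt{\sigma x}+x\log(e/x)\\
1/2<\beta<1&\sigma^{1-1/(2\beta)}\sqrt x+x^\beta\\
\beta=1/2&\sqrt x\,\log(e+\sigma^2/x)\\
\beta<1/2&x^\beta
\end{array}
\]
By \eqref{match}, each line is optimal for $\tau\ge C\log(e/\sigma)$. For fixed $\sigma$ and $\tau$ we obtain the order $n^{-1/2}$ as soon as $\beta>1/2$. The bounds in \cite{BZ} and \cite{YD} have the orders $n^{-\beta/(2\beta+1)}$ and $n^{-\beta/(2\beta+2)}$, respectively.
\end{example}

\begin{example}
The geometric inequalities in \cite{HS,YD} require $A/B$ to be at most a power of $n$. In that case we may apply \eqref{main} with $\max\{\sigma,B/\sqrt n\}$ in place of $\sigma$. This gives a deviation of order
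\[
\sqrt{\sigma^2(\log n)^{1/\gamma}\tau/n}+B(\log n)^{1/\gamma}\tau/n .
\]
Hence, for stationary processes, Theorem~\ref{thm:geo} contains both results up to constants. Those papers give small explicit constants, which we do not attempt. For the zero semi-norm, the last assertion of Theorem~\ref{thm:geo} is the classical Bernstein inequality up to constants. For $\phi$-mixing processes this is due to Samson \cite{Sa}.
\end{example}

\begin{example}
For $\sigma=B$, Theorem~\ref{thm:gen} is essentially the Hoeffding-type inequality of Peligrad, Utev and Wu \cite{PUW}, whose Hilbert-valued version is due to Dede \cite{De}. Blanchard and Zadorozhnyi \cite{BZ}, who work in smooth Banach spaces, ask for a Bernstein-type inequality that scales like the Hoeffding-type bound $\sqrt{BM_n\tau/n}$ of \cite{DM}. Since $V_m^2\le4\sigma M_m$, Theorem~\ref{thm:gen} yields the order $\sqrt{\sigma M_n\tau/n}+M_n\tau/n$. This answers their question for Hilbert spaces and the Lipschitz semi-norm.
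\end{example}

\begin{example}
Wintenberger \cite[Theorem 3.1]{Wi} assumes a mixing condition for whole blocks of future observations. For exponential rates his linear term carries a factor of order $\log(1/\sigma)$, which is absent from \eqref{main}. On the other hand, his first term contains the true variance of block sums. By Proposition~\ref{prop:var}, this is impossible under $\C$-mixing alone.
\end{example}

\section{An Application to Statistical Learning}\label{sec:learn}

Let $Z=X\times Y$, let $L$ be a loss with Bayes decision function $f^*$, and let $\mathcal F$ be a finite set of predictors. Write $h_f:=L\circ f-L\circ f^*$, so that $r_f:=\E_Ph_f$ is the excess risk of $f$. Let $\hat f$ minimize the empirical risk on $Z_1,\dots,Z_n$ over $\mathcal F$.

\begin{theorem}\label{thm:erm}
Let $\mathcal Z$ be (time-reversed) $\C$-mixing for a contractive semi-norm. Assume that $\|h_f\|_\infty\le1$, $\|h_f\|\le A_1$ and $\E_Ph_f^2\le c_1r_f^\vartheta$ for all $f\in\mathcal F$, where $c_1>0$ and $\vartheta\in[0,1]$. Let $\tau\ge1$ and $x:=(\tau+\log(2|\mathcal F|))/n\le1$. Then, with probability at least $1-e^{-\tau}$,
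\[
r_{\hat f}\le3\min_{f\in\mathcal F}r_f+C\rho,\qquad
\rho:=\begin{cases}\bigl(x(1+\vartheta\log(1/x))^{1/\gamma}\bigr)^{1/(2-\vartheta)}&\text{if }d_k=ce^{-bk^\gamma},\\[2pt]
x^{1/(2-\vartheta+\vartheta/(2\beta))}&\text{if }d_k=ck^{-\beta},\ \beta>1.\end{cases}
\]
Here $C$ depends only on $A_1,c_1,\vartheta$ and the rate.
\end{theorem}

The corresponding term in the oracle inequality of \cite{HS} is $(x(\log n)^{2/\gamma})^{1/(2-\vartheta)}$. For $\vartheta=0$ we recover the i.i.d.\ order $\sqrt x$ in both cases.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the upper bounds of Section \ref{sec:main}}

Fix $n$. In the time-reversed case we list $Z_1,\dots,Z_n$ in the opposite order, which does not change $S_n$. Let $\mathcal A_i:=\sigma(Z_1,\dots,Z_i)$, with $\mathcal A_0$ trivial, and write $\E_i:=\E(\,\cdot\mid\mathcal A_i)$ and $X_i:=h(Z_i)$. In both cases
\begin{equation}\label{mix}
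|\E_if(Z_{i+k})-\E_Pf|\le d_k\|f\|_\C,\qquad0\le i<i+k\le n .
\end{equation}
We abbreviate $[W]_a:=(\E_a|W|^2)^{1/2}$. Splitting a sum into residue classes modulo $K$ shows that
\begin{equation}\label{orth}
\Bigl[\sum_iW_i\Bigr]_a^2\le K\sum_i[W_i]_a^2\qquad\text{if }\E_a\langle W_i,W_{i'}\rangle=0\text{ for }|i-i'|\ge K .
\end{equation}

The first lemma is a form of the John--Nirenberg inequality. We include the standard proof.

\begin{lemma}\label{lem:JN}
Suppose that $|X_i|\le R$ for all $i$, and that $[S_j-S_a]_a\le R$ whenever $0\le j-a\le m$. Then $\E_a\exp(|S_j-S_a|/(5R))\le4$ for all such $a,j$.
\end{lemma}

\begin{proof}
Put $\nu_0:=a$. Let $\nu_{r+1}$ be the first $i\in(\nu_r,j]$ with $|S_i-S_{\nu_r}|>4R$, or $\infty$ if there is none. On $\{\nu_r=s,\ \nu_{r+1}=i\}$ we have $[S_j-S_s]_i\ge4R-R=3R$. Squaring and summing over $i$ gives $\mu(\nu_{r+1}<\infty\mid\mathcal A_s)\le1/9$ on $\{\nu_r=s\}$. Hence $N:=\max\{r:\nu_r<\infty\}$ satisfies $\mu(N\ge r\mid\mathcal A_a)\le9^{-r}$. As $|S_j-S_a|\le5RN+4R$, the expectation in question is at most $e^{4/5}\sum_{r\ge0}(e/9)^r<4$.
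\end{proof}

\begin{lemma}\label{lem:sharp}
Let the $X_i$ be real and $0<V\le M$. Suppose that, for all $i$ and all $a\le j$,
\[
|X_i|\le M,\qquad|\E_a(S_j-S_a)|\le M,\qquad[S_j-S_a]_a\le V\sqrt{j-a}+M .
\]
Then $\mu(S_n\ge(1+\eta)V\sqrt{2n\tau}+C_\eta M\tau)\le e^{-\tau}$ for all $\tau\ge1$ and $\eta\in(0,1]$.
\end{lemma}

\begin{proof}
Let $N:=\lceil10^6\tau/\eta^2\rceil$. Split $\{1,\dots,n\}$ into $N$ consecutive, possibly empty, blocks of length at most $m:=\lceil n/N\rceil$. Lemma~\ref{lem:JN} applies with $R:=V\sqrt{n/N}+2M$. For $t\in[0,1]$ we have $e^{ty}\le1+ty+t^2y^2/2+t^3e^{|y|}$. Hence each block sum $S_j-S_a$ satisfies
\[
\E_a\exp\Bigl(\frac{t(S_j-S_a)}{5R}\Bigr)\le\exp\Bigl(\frac{tM}{5R}+\frac{t^2}{50}+4t^3\Bigr).
\]
We multiply these bounds and apply Markov's inequality with $t:=\sqrt{50\tau/N}$. With probability at least $1-e^{-\tau}$,
\[
S_n<NM+R\bigl(\sqrt{2N\tau}+1000\tau\bigr)\le NM+(1+\eta)R\sqrt{2N\tau}.
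\]
Inserting $R$ and $N$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Constants $C$ depend only on $b,c,\gamma,\eta$. Put $D:=B\Lambda_B^{1/\gamma}$.

\textbf{Preliminary estimates.} Let $r\in\{1/2,1\}$ and $c'>0$. For every $\delta\in(0,1)$ we have $\sum_{k\ge K}d_k^r\le C_\delta\exp(-(1-\delta)rbK^\gamma)$. Hence, for $x\ge1$, the least $K\ge1$ with $x\sum_{k\ge K}d_k^r\le c'$ satisfies
\begin{equation}\label{K}
K\le(1+\eta)\bigl((rb)^{-1}\log x\bigr)^{1/\gamma}+C,
\end{equation}
where $C$ may also depend on $c'$. Taking $r=1/2$ and $x=\sqrt{A/B}$, and using the monotonicity of $(\theta_k)$, we get
\begin{equation}\label{sums}
\sum_{k\ge0}\theta_k\le\sum_{k\ge0}\sqrt{B\theta_k}\le CD,\qquad
B\sum_{k\ge0}k\theta_k\le\Bigl(\sum_{k\ge0}\sqrt{B\theta_k}\Bigr)^2\le CD^2 .
\end{equation}
Moreover, $\Lambda_\sigma\le\Lambda_B(1+\log(B/\sigma))$, and so $\sigma\Lambda_\sigma^{1/\gamma}\le CD$.

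For $t\in(0,1]$ let $w_t:=2(B/t)^2(\cosh(th/B)-1)$. The power series of $\cosh$ and \eqref{exp} give
\begin{equation}\label{w}
h^2\le w_t\le(1+t^2/10)h^2,\qquad\|w_t\|_\C\le1.1B^2+2eAB/t\le7AB/t .
\end{equation}
Applying \eqref{mix} to $h$ and $w_\eta$, and using $|h|\le B$, we obtain
\begin{equation}\label{cond}
|\E_aX_{a+k}|\le\theta_k,\qquad\E_aX_{a+k}^2\le s^2+CB\theta_k,\qquad\text{where }s:=(1+\eta)\sigma .
\end{equation}

\textbf{Conditional second moments.} Fix $a<j$ and $K\ge1$, and put $m:=j-a$. By \eqref{cond} and \eqref{sums}, the terms $X_i$ with $a<i\le a+K$ contribute at most $Ks+CD$ to $[S_j-S_a]_a$. For $a+K<i\le j$ we write
\[
X_i=(X_i-\E_{i-K}X_i)+\sum_{k=K}^{i-a-1}(\E_{i-k}X_i-\E_{i-k-1}X_i)+\E_aX_i .
\]
The last terms contribute at most $CD$. For the first terms, \eqref{orth}, \eqref{cond} and \eqref{sums} yield
\[
\Bigl[\sum_i(X_i-\E_{i-K}X_i)\Bigr]_a^2\le K\sum_{K<k\le m}(s^2+CB\theta_k)\le Kms^2+CD^2 .
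\]
For fixed $k$, the middle terms are martingale differences in $i$. Altogether,
\begin{equation}\label{dec}
[S_j-S_a]_a\le s\sqrt{Km}+Ks+CD+\sum_{k\ge K}\Gamma_k,\qquad\Gamma_k^2:=\sum_{a+k<i\le j}[\E_{i-k}X_i]_a^2 .
\end{equation}

\textbf{Conclusion.} We have $\Gamma_k\le\sqrt m\,Ad_k$. Let $K\ge1$ be minimal with $A\sum_{k\ge K}d_k\le\eta\sigma$. By \eqref{K}, $K\le(1+\eta)(b^{-1}\log(A/\sigma))^{1/\gamma}+C$, and thus $Ks\le CD$. So Lemma~\ref{lem:sharp} applies with $V=(1+2\eta)\sigma\sqrt K$ and $M=CD$. After decreasing $\eta$, this is \eqref{main}.

Now let the semi-norm be contractive. For $u>0$, the function $\varphi(y):=uy/(u+|y|)$ is $C^1$ and $1$-Lipschitz. It satisfies $|\varphi|\le u$ and $|y-\varphi(y)|\le y^2/u$. Applying \eqref{mix} to $\varphi\circ h$ gives
\[
|\E_{i-k}X_i|\le(u+\|h\|)d_k+(\sigma^2+\E_{i-k}X_i^2)/u .
\]
The infimum over rational $u$ equals $\|h\|d_k+2(d_k(\sigma^2+\E_{i-k}X_i^2))^{1/2}$. With \eqref{cond} and \eqref{sums} we infer
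\[
\Gamma_k\le C\sqrt m\,\bigl(\|h\|d_k+\sigma\sqrt{d_k}\bigr)+CD\sqrt{d_k}.
\]
By \eqref{K}, some $K\le(1+\eta)(b^{-1}\log(1+\|h\|/\sigma))^{1/\gamma}+C$ satisfies $\sum_{k\ge K}\Gamma_k\le\eta\sigma\sqrt m+CD$. We conclude from \eqref{dec} as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate} (i)]
Let $\ell$ attain the maximum defining $\kappa$. If $\ell\le10$, the claim follows from \eqref{tail}. So let $\ell>10$. From $\ell\le\ell_*$ and $\e\le B$ we get
\begin{equation}\label{ell}
\sigma^2\le2e^{-\ell}\e B,\qquad\ell\le2B/\sigma .
\end{equation}

\textbf{A smooth truncation.} Put $u:=B/\ell$, $y:=h/u$, $z:=y-w_1/u^2$ and $g:=u(e^z-1)$. By \eqref{w}, we have $y-1.1y^2\le z\le y-y^2\le1/4$. We claim that
\[
|g|\le u,\qquad|g-h|\le2h^2/u,\qquad|g|\le3|h|,\qquad\|g\|\le10\ell A .
\]
The first bound is clear, and it implies the next two where $|y|\ge1$. Where $|y|\le1$, they follow from $0\le e^z-1-z\le e^{1/4}z^2/2\le3y^2$. The last bound follows from \eqref{exp} and \eqref{w}, which give $\|g\|\le e^{1/4}(1+7\ell)A$.

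By \eqref{ell}, $|\E_Pg|\le2\sigma^2/u\le\e/4$. The function $g-\E_Pg$ satisfies \eqref{h} with $A'=11\ell A$, $B'=2u$ and $\sigma'=\min\{3\sigma,2u\}$. Using \eqref{ell} and $\log(5.5\ell^2)\le\ell$, we find
\[
\sigma'^2\log^{1/\gamma}(eA'/\sigma')\le C\sigma^2\Lambda_\sigma^{1/\gamma},\qquad B'\log^{1/\gamma}(eA'/B')\le2B/\kappa .
\]
Thus \eqref{tail} gives $\mu(\sum_ig(Z_i)\ge n\e/2)\le e\cdot\exp(-nI(\e)/C)$.

\textbf{The remainder.} Let $r:=|h-g|\le2B$ and $\xi_i:=\exp(\ell r(Z_i)/(4B))-1$. By convexity,
\[
0\le\xi_i\le e^{\ell/2}r(Z_i)/(2B)\le\ell e^{\ell/2}X_i^2/B^2 .
\]
Hence \eqref{mix} and \eqref{w} show that $\E\xi_i\le q$ and $\E_i\xi_{i+k}\le q+\delta_k$, where
\[
q:=2\ell e^{\ell/2}\sigma^2/B^2,\qquad\delta_k:=7\ell e^{\ell/2}Ad_k/B .
\]
By \eqref{K}, there is a $K\le C(\Lambda_B+\ell)^{1/\gamma}=C\ell/\kappa$ with $\sum_{k\ge K}\delta_k\le1/2$. As in \cite{HS}, we split $\{1,\dots,n\}$ into its residue classes $J$ modulo $K$. Successive conditioning gives
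\[
\E\prod_{i\in J}(1+\xi_i)\le1+\sum_{p\ge1}\ \sum_{i_1<\dots<i_p\text{ in }J}q\prod_{t=2}^p(q+\delta_{i_t-i_{t-1}}).
\]
Expand the products and cut each chain $i_1<\dots<i_p$ into runs, starting a new run at every factor $q$. For $s$ runs there are at most $\binom{|J|}s$ choices of starting points. Summing over the gaps within one run gives at most $\sum_{t\ge0}2^{-t}=2$. The right-hand side is therefore at most $(1+2q)^{|J|}$.

H\"older's inequality now yields $\E\exp\bigl(\frac\ell{4BK}\sum_ir(Z_i)\bigr)\le e^{2qn/K}$. By \eqref{ell}, $2q\le8\ell e^{-\ell/2}\e/B\le\ell\e/(16B)$. Consequently,
\[
\mu\Bigl(\sum_ir(Z_i)\ge\frac{n\e}2\Bigr)\le\exp\Bigl(-\frac{n\ell\e}{16BK}\Bigr)\le\exp\Bigl(-\frac{n\kappa\e}{CB}\Bigr).
\]
Since $h\le g+r$, the two estimates prove the claim.
\end{proof}

For general rates we use dyadic lags $k_p:=2^p-1$. Grouping the terms of $V_m$ into the ranges $k_{p-1}<k\le k_p$, or into the ranges $k_p\le k<k_{p+1}$, gives
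\begin{equation}\label{dyadic}
V_m\le\sum_{p\ge0:\,2^p\le m}2^{p/2}\sigma_{k_p}\le2V_m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We may assume $\tau\le n$, since $|S_n|\le nB$. Applying \eqref{mix} and \eqref{lip} to a countable dense set of unit linear functionals gives $|\E_iX_{i+k}|\le\theta_k$ for $k\ge0$. Fix $a<j\le a+m$ and write $\tilde\E_r:=\E_{\max\{r,a\}}$.

\textbf{A covariance estimate.} For $u>0$ consider Huber's function
\[
\psi_u(x):=\sup_{|y|\le u}\bigl(2\langle x,y\rangle-|y|^2\bigr).
\]
It is convex, $C^1$ and $2u$-Lipschitz. Moreover, $0\le\psi_u(x)\le|x|^2$, with equality on the right for $|x|\le u$. By \eqref{mix}, \eqref{lip} and $\psi_u\circ h\le2uB$, we have $\E_a\psi_u(X_i)\le\sigma^2+2u\theta_{i-a}$ for $i>a$.

Let $a<i\le i+k\le j$ and $r\le i$. Then $y:=\tilde\E_rX_{i+k}$ satisfies $|y|\le u:=\theta_k$. The definition of $\psi_u$ and Jensen's inequality give
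\[
2|\langle X_i,y\rangle|\le\psi_u(X_i)+\psi_u(y)\le\psi_u(X_i)+\tilde\E_r\psi_u(X_{i+k}).
\]
Taking $\E_a$, we obtain
\begin{equation}\label{cov}
\bigl|\E_a\langle X_i,\tilde\E_rX_{i+k}\rangle\bigr|\le\sigma^2+2\theta_k\theta_{i-a}.
\end{equation}

\textbf{Conditional second moments.} Let $p_0\ge0$ be minimal such that $\theta_{k_{p_0}}\le\sigma$ or $k_{p_0}\ge m$, and put $K:=k_{p_0}$. For $a<i\le j$ write
\[
X_i=W_i+\sum_{p\ge p_0}\Delta_{i,p}+\E_aX_i,\qquad W_i:=X_i-\tilde\E_{i-K}X_i,\qquad\Delta_{i,p}:=(\tilde\E_{i-k_p}-\tilde\E_{i-k_{p+1}})X_i .
\]
The last terms contribute at most $M_m$ to $[S_j-S_a]_a$. The variable $\Delta_{i,p}$ vanishes unless $i-k_p>a$, which forces $2^p\le m$. In that case $[\Delta_{i,p}]_a\le\theta_{k_p}=\sigma_{k_p}$. As $k_{p+1}-k_p=2^p$, \eqref{orth} gives $[\sum_i\Delta_{i,p}]_a\le\sqrt{m2^p}\,\sigma_{k_p}$.

Next, $\E_a\langle W_i,W_{i+k}\rangle=0$ for $k\ge K$. For $0\le k<K$ we have
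\[
\E_a\langle W_i,W_{i+k}\rangle=\E_a\langle X_i,(\E_i-\tilde\E_{i+k-K})X_{i+k}\rangle .
\]
Two applications of \eqref{cov} and summation over $i$ and $k$ yield $[\sum_iW_i]_a^2\le4mK\sigma^2+8M_m^2$. If $K>0$, then $p:=p_0-1$ satisfies $2^p\le m$, $\sigma_{k_p}=\sigma$ and $K\le2^{p+1}$. Hence, by \eqref{dyadic},
\[
[S_j-S_a]_a\le\sqrt{8m}\sum_{2^p\le m}2^{p/2}\sigma_{k_p}+(\sqrt8+1)M_m\le6\sqrt m\,V_m+4M_m=:R .
\]

\textbf{Conclusion.} Split $\{1,\dots,n\}$ into $\lceil\tau\rceil\le2\tau$ blocks of length at most $m$. Lemma~\ref{lem:JN} gives $\E\exp(|S_n|/(5R))\le4^{2\tau}$, and so $\mu(|S_n|\ge20R\tau)\le e^{-\tau}$. Since $m\le2n/\tau$, this implies \eqref{gen}.
\end{proof}

\subsection{Proofs of the lower bounds of Section \ref{sec:main}}

Call a stationary process $(U_t)_{t\in\mathbb Z}$ with values in $[0,B/2]$ \emph{admissible} if $\operatorname{Var}U_0\le\sigma^2$ and
\[
\bigl|\E(f(U_k)\mid U_t,\,t\le0)-\E f(U_0)\bigr|\le Ad_k/2
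\]
for all $k\ge1$ and all $1$-Lipschitz $f$. It suffices to verify this bound for a larger $\sigma$-algebra. Given an admissible process, $Z_i:=2U_i/A$ and $h(z):=\min\{Az,B\}/2-\E U_0$ form a pair in $\mathfrak P$ with $S_n=\sum_{t=1}^n(U_t-\E U_0)$. The choice $Z_i:=2U_{-i}/A$ gives a time-reversed pair with the same law of $S_n$.

\begin{proof}[Proof of Proposition \ref{prop:var}]
Let $K\ge1$ be minimal with $Ad_K<2\sigma$. Let $(\zeta_t)$ be independent fair $\{0,1\}$-valued variables, and let $R$ be independent of them and uniform on $\{0,\dots,K-1\}$. Toss one further independent coin. With probability $1/K$ put $U_t:=2\sigma\zeta_{\lfloor(t+R)/K\rfloor}$ for all $t$, and otherwise put $U_t:=2\sigma\zeta_t$ for all $t$.

Condition on the coin, on $R$ and on $(\zeta_t)_{t\le0}$. For $k\ge K$ the conditional law of $U_k$ is its marginal law. For $k<K$ the conditional mean of $f(U_k)$ differs from $\E f(U_0)$ by at most $\sigma\le Ad_k/2$. So $U$ is admissible, and $\lim n^{-1}\E S_n^2=(2-1/K)\sigma^2$.

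With $\Phi$ the standard normal distribution function, the central limit theorem and the assumed bound give
\[
K^{-1}\Bigl(1-\Phi\bigl(\sqrt{2v\tau/(K\sigma^2)}\bigr)\Bigr)\le e^{-\tau},\qquad\tau\ge1 .
\]
Letting $\tau\to\infty$ shows $v\ge K\sigma^2$. Finally, $bK^\gamma>\log(cA/(2\sigma))$.
\end{proof}

The lower bounds for the linear term rest on the following construction.

\begin{lemma}\label{lem:restart}
Let $(Y_s)_{s\ge0}$ be a $[0,B/2]$-valued process with
\begin{equation}\label{Y}
\E(Y_{s+k}\mid Y_0,\dots,Y_s)\le Ad_k/4,\qquad s\ge0,\ k\ge1 .
\end{equation}
Mark each $t\in\mathbb Z$ independently with probability $q\in(0,1)$, and attach to it an independent copy $Y^{(t)}$ of $Y$. Put $U_t:=Y^{(t')}_{t-t'}$, where $t'$ is the last mark not after $t$. Then $\E U_0\le q\sum_s\E Y_s$, and $U$ is admissible if $qB\sum_s\E Y_s\le\sigma^2$.
\end{lemma}

\begin{proof}
Stationarity and the bound on $\E U_0$ are clear, and $\E U_0^2\le B\,\E U_0$. Let $f$ be $1$-Lipschitz, without loss of generality with $f(0)=0$. Condition on the marks in $(-\infty,0]$ and on all $Y_s^{(t)}$ with $t+s\le0$. The event that $(0,k]$ contains a mark contributes a deterministic amount to the conditional mean of $f(U_k)$. By \eqref{Y}, its complement contributes at most $Ad_k/4$ in absolute value. So the conditional mean is within $Ad_k/2$ of its expectation.
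\end{proof}

\begin{lemma}\label{lem:slots}
Let $Y$ be as in Lemma~\ref{lem:restart}, with $Y_s=0$ for $s\ge K$ and $\sum_sY_s\le G$. Let $0<\e\le G/(8K)$, and assume that $\sum_sY_s=G$ with probability at least $e^{-\ell_*}$. Then
\[
\Pi_n(\e)\ge\exp(-21n\e\ell_*/G)\qquad\text{for }n\ge G/\e .
\]
\end{lemma}

\begin{proof}
Take $q:=\e e^{-\ell_*}/G\le1/(8K)$. As $qG\le\min\{\e,\sigma^2/B\}$, the process $U$ is admissible and $\E U_0\le\e$. The set $\{1,\dots,n\}$ contains $N:=\lfloor n/(2K)\rfloor\ge n/(4K)$ disjoint intervals of length $2K$. Call such an interval good if it contains exactly one mark, this mark lies in its first half, and the attached copy of $Y$ has sum $G$. The intervals are good independently, each with probability at least
\[
Kq(1-q)^{2K-1}e^{-\ell_*}\ge K\e e^{-2\ell_*}/(2G).
\]
If $r:=\lceil2n\e/G\rceil$ intervals are good, then $S_n\ge rG-n\e\ge n\e$. We have $r\le N$ and $r\le3n\e/G$. Form $r$ disjoint groups of $\lfloor N/r\rfloor\ge G/(24K\e)$ intervals. Each group contains a good interval with probability at least $1-\exp(-e^{-2\ell_*}/48)\ge e^{-7\ell_*}$. Hence all groups do so with probability at least $e^{-7r\ell_*}$.
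\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
\emph{(i)} Let $J:=\lfloor\log_2m\rfloor$. Put $\alpha_p:=\sigma_{k_p}-\sigma_{k_{p+1}}$ for $p<J$, and $\alpha_J:=\sigma_{k_J}$. With independent standard normal variables $(G_t)$, define
\[
U_t:=\frac12\sum_{p=0}^J\alpha_p\mathbf 1\{G_t+G_{t-1}+\dots+G_{t-k_p}>0\}\in[0,\sigma/2].
\]
Resampling $(G_t)_{t\le0}$ changes $U_k$ by at most $\frac12\sum_{k_p\ge k}\alpha_p\le\sigma_k/2\le Ad_k/2$. So $U$ is admissible. Summation by parts and \eqref{dyadic} give
\[
W:=\sum_p\alpha_p2^{p/2}\ge(1-2^{-1/2})V_m\ge V_m/4 .
\]

Let $\tilde\mu$ be obtained from $\mu$ by giving mean $m^{-1/2}$ to the $G_t$ with $2-m\le t\le n$. Then $\E_\mu(d\tilde\mu/d\mu)^2\le e^{2n/m}$. Since $\Phi(x)\ge1/2+x/3$ on $[0,1]$, the $\tilde\mu$-mean of $S_n$ is at least $nW/(6\sqrt m)$. Applying \eqref{orth} for each $p$ shows that its standard deviation is at most $\sqrt n\,W/4\le nW/(4\sqrt m)$. By Cantelli's inequality, the event $F:=\{S_n\ge nW/(12\sqrt m)\}$ has $\tilde\mu(F)\ge1/10$. The Cauchy--Schwarz inequality now gives $\mu(F)\ge10^{-2}e^{-2n/m}\ge e^{-7n/m}$.

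\emph{(ii)} Apply Lemma~\ref{lem:slots} to the deterministic sequence $Y_s:=\theta_s\mathbf 1\{s<m\}/4$, with $K=m$ and $G=M_m/4$.

\emph{(iii)} Put $\varrho:=1/(4c_0)\le1/4$. Let $\pi_j:=\varrho\theta_{j-1}/M_m$ for $1\le j\le m$, and $\pi_j:=0$ for $j>m$. We first show that
\begin{equation}\label{conv}
\sum_{j=1}^k\pi_j\theta_{k-j}\le\theta_k/2 .
\end{equation}
In a product $\theta_{j-1}\theta_{k-j}$ with $j\le m$, the larger index is at least $(k-1)/2$, so its factor is at most $c_0\theta_k$. The smaller index is below $m$ and takes each value at most twice. This proves \eqref{conv}.

Consider a renewal process with a renewal at time $0$, whose waiting times equal $j$ with probability $\pi_j$ and are infinite with probability $1-\varrho$. Put $Y_s:=\theta_u\mathbf 1\{u<m\}/12$, where $u$ is the time elapsed at $s$ since the last renewal. Then
\[
\E Y_k\le\theta_k/12+\sum_{j=1}^k\pi_j\E Y_{k-j},
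\]
so \eqref{conv} and induction give $\E Y_k\le\theta_k/6$. Given the renewals up to time $s$, the next one occurs at $s+j$ with probability at most $\pi_{u+j}/(1-\varrho)\le4\pi_j/3$. The conditional mean of $Y_{s+k}$ is thus at most $\theta_k/12+\theta_k/9$, which proves \eqref{Y}. Moreover, $\sum_s\E Y_s\le M_m/(12(1-\varrho))\le M_m\le mB$. With $q:=\sigma^2/(144mB^2)$, Lemma~\ref{lem:restart} yields an admissible $U$ with $\E U_0\le M_m/(144m)$.

Call a waiting time long if it equals some $j\le m$ with $M_j\ge M_m/2$. This has probability at least $\varrho/2$, and during a long waiting time $Y$ accumulates at least $M_m/24$. Let $r:=\lfloor n/m\rfloor-1\ge n/(3m)$. Suppose that $\{1,\dots,n\}$ contains exactly one mark, that this mark is at most $m$, and that the first $r$ waiting times of its copy are long. Then $\sum_{t=1}^nU_t\ge nM_m/(72m)$, and hence $S_n\ge nM_m/(144m)$. This event has probability at least
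\[
mq(1-q)^n(\varrho/2)^{n/m}\ge(\sigma/B)^2(300c_0)^{-n/m}.
\]

To obtain \eqref{match}, apply (i) and (iii) with $m':=\lceil C'n/\tau\rceil$, where $C':=2\log(300c_0)$. For $C$ large we have $m\le m'\le(C'+1)n/\tau\le n/2$, and both lower bounds are at least $e^{-\tau}$. It remains to note that $V_{m'}\ge V_m$ and $M_{m'}\ge M_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate} (ii)]
Write $I_1:=\e^2/(\sigma^2\Lambda_\sigma^{1/\gamma})$ and $I_2:=\kappa\e/B$, so that $I(\e)=\min\{I_1,I_2\}$.

\textbf{The exponent $I_2$.} Put
\[
\lambda:=b^{1/\gamma}\kappa,\qquad K:=\lceil\ell_*/\lambda\rceil,\qquad\alpha:=B\min\{1/2,\,ce^{-2}/4\}.
\]
Let $T\in\{1,\dots,K\}$ satisfy $\mu(T>s)=e^{-\lambda s}$ for $0\le s<K$, and put $Y_s:=\alpha\mathbf 1\{T>s\}$. For $1\le k<K$, the number $\ell:=\max\{1,\lambda k\}$ lies in $[1,\ell_*]$. The definition of $\kappa$ gives $\lambda k\le\ell\le\kappa(\Lambda_B+\ell)^{1/\gamma}$, and hence $bk^\gamma\le\Lambda_B+1+\lambda k$. Therefore
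\[
Ad_k\ge ce^{-2}Be^{-\lambda k}\ge4\alpha e^{-\lambda k},
\]
which proves \eqref{Y}. Also $\mu(T=K)\ge e^{-\ell_*}$. Lemma~\ref{lem:slots} with $G=\alpha K$ gives $\Pi_n(\e)\ge e^{-CnI_2}$ for $\e\le\alpha/8$ and $n\ge\alpha K/\e$. Since $\kappa\le\ell_*$, we have $\alpha K/\e\le C\ell_*/I_2$, so this covers the asserted range.

\textbf{The exponent $I_1$.} We have $\sigma_k\ge\min\{1,c\}\sigma$ whenever $bk^\gamma\le\log(A/\sigma)$. Thus there is a $C_1\ge1$ with $V_m\ge\sigma\Lambda_\sigma^{1/(2\gamma)}/C_1$ for all $m\ge\Lambda_\sigma^{1/\gamma}$. Suppose that $\e\le\sigma/(96C_1)$. Then $m:=\lfloor(48C_1)^{-2}/I_1\rfloor$ satisfies $\Lambda_\sigma^{1/\gamma}\le m\le n$ and $V_m/(48\sqrt m)\ge\e$. Theorem~\ref{thm:low} (i) gives $\Pi_n(\e)\ge e^{-CnI_1}$.

Finally, suppose that $\e>\sigma/(96C_1)$, and put $x:=B/\sigma\ge1$. From $\kappa\le\log(e+x^2)\Lambda_B^{-1/\gamma}$ and $\Lambda_\sigma\le\Lambda_B(1+\log x)$ we get
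\[
I_2\le\frac{\e}{\sigma\Lambda_\sigma^{1/\gamma}}\cdot\frac{\log(e+x^2)(1+\log x)^{1/\gamma}}x\le CI_1 .
\]
In this case the first construction already suffices.
\end{proof}

\subsection{Proofs of Section \ref{sec:learn}}

\begin{proof}[Proof of Theorem \ref{thm:erm}]
The functions $\pm(h_f-r_f)$ satisfy \eqref{h} with $B=2$, $A=A_1+2$ and $\sigma^2=\min\{4,c_1(r_f+x)^\vartheta\}$. Let $\hat r_f$ be the empirical mean of $h_f$. In the geometric case, Theorem~\ref{thm:geo} and a union bound show that, with probability at least $1-e^{-\tau}$, all $f\in\mathcal F$ satisfy
\[
|\hat r_f-r_f|\le C(r_f+x)^{\vartheta/2}\bigl(x(1+\vartheta\log(1/x))^{1/\gamma}\bigr)^{1/2}+Cx .
\]
In the polynomial case we have $V_m\le C\sigma^{1-1/(2\beta)}$ and $M_m\le C$. Theorem~\ref{thm:gen} then gives the bound $C(r_f+x)^{\vartheta'/2}\sqrt x+Cx$ with $\vartheta':=\vartheta(1-1/(2\beta))$. In both cases Young's inequality and $x\le\rho$ yield $|\hat r_f-r_f|\le r_f/2+C\rho$. Hence, for every $f\in\mathcal F$,
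\[
r_{\hat f}/2-C\rho\le\hat r_{\hat f}\le\hat r_f\le3r_f/2+C\rho .\qedhere
\]
\end{proof}

\end{document}
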